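\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary proof of the sharp Hermite--Hadamard inequality]{An elementary proof of the sharp multidimensional Hermite--Hadamard inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\geq 0$ be subharmonic on a bounded convex domain in $\R^d$, $d\geq 2$. Larson proved that the mean of $f$ over the domain is at most $d$ times its mean over the boundary, that equality forces $f\equiv 0$, and that the factor $d$ is optimal. We give a short proof of all three assertions, and of the equivalent strict bound for the gradient of the torsion function. The strict inequality comes from comparing the torsion function with a parabola of the same height, and needs only the maximum principle, Hopf's lemma and the divergence theorem. Optimality is checked on one explicit function.
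\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This note is about the smallest constant $c_d$ for which the Hermite--Hadamard inequality
\begin{equation*}
  \frac{1}{|\Omega|}\int_\Omega f\,dx\leq \frac{c_d}{|\partial\Omega|}\int_{\partial\Omega}f\,d\sigma
\end{equation*}
holds for every bounded convex domain $\Omega\subset\R^d$, $d\geq 2$, and every non-negative subharmonic function $f$. So that the boundary integral has a meaning, $f$ is always assumed either to be real-valued and upper semicontinuous on $\overline\Omega$, or to belong to $W^{1,1}(\Omega)$, in which case its boundary values are its trace. In particular, both $C(\overline\Omega)$ and $H^1(\Omega)$ are covered.

Steinerberger~\cite{St} obtained an inequality of this form for convex $f$. Beck et al.~\cite{Beck} treated subharmonic $f$ and showed that $d-1\leq c_d\lesssim d^{3/2}$, and Larson~\cite{La} then proved that $c_d=d$. His upper bound rests on a gradient estimate of Payne and Sperb~\cite{Pa,Sp} and on a heat kernel inequality of Ba\~nuelos and Kr\"oger~\cite{BK}, together with its case of equality. We give a proof which assumes neither result.

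\subsection{Main results}
The two theorems below are Theorems~1.1 and~1.2 of~\cite{La}. Our contribution is only to their proof.

\begin{theorem}[Larson]\label{thm:HH}
If $\Omega\subset\R^d$, $d\geq2$, is a bounded convex domain and $f\geq 0$ is subharmonic in $\Omega$, then
\begin{equation}\label{eq:HH}
  \frac{1}{|\Omega|}\int_\Omega f\,dx\leq \frac{d}{|\partial\Omega|}\int_{\partial\Omega}f\,d\sigma\,,
\end{equation}
and the inequality is strict unless $f\equiv0$ in $\Omega$. No constant smaller than $d$ works for all such $\Omega$ and $f$.
\end{theorem}

As in~\cite{DK,LS,Beck,La}, we pass through the torsion function $u=u_\Omega\in C^\infty(\Omega)\cap C(\overline\Omega)$, defined by
\begin{equation*}
  -\Delta u=1\ \mbox{ in }\Omega\,,\qquad u=0\ \mbox{ on }\partial\Omega\,.
\end{equation*}
It exists because a convex domain has an exterior ball at each boundary point~\cite[Section~2.8]{GT}, and it is positive in $\Omega$. For $f$ as above, Green's identity gives
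\begin{equation}\label{eq:Green}
  \int_\Omega f\,dx\leq \|\nabla u_\Omega\|_{L^\infty(\Omega)}\int_{\partial\Omega}f\,d\sigma\,,
\end{equation}
as we recall at the start of Section~\ref{sec:proof}. The task is therefore to estimate $\nabla u_\Omega$.

\begin{theorem}[Larson]\label{thm:grad}
The torsion function of a bounded convex domain $\Omega\subset\R^d$, $d\geq 2$, satisfies
\begin{equation}\label{eq:grad}
  \|\nabla u_\Omega\|_{L^\infty(\Omega)}<d\,\frac{|\Omega|}{|\partial\Omega|}\,.
\end{equation}
No constant smaller than $d$ works for all such $\Omega$.
\end{theorem}

The arguments of~\cite{Beck} and~\cite{La} compare $\Omega$ with an infinite slab of the same width and of the same inradius, respectively. We take instead the slab whose torsion function has the same \emph{maximum} as $u$, and lay one of its faces on a supporting hyperplane of $\Omega$. Its half-width is $m=\sqrt{2\max u}$. With this choice the two torsion functions are automatically ordered on the mid-plane of the slab, so the maximum principle applies between that plane and the supporting hyperplane. Near the supporting hyperplane the comparison yields $|\nabla u|\leq m$. At a maximum point of $u$ the same comparison yields $m<d|\Omega|/|\partial\Omega|$.

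\begin{remark}\label{rem:tools}
We record what is used and where it comes from.
\begin{enumerate}
\item Besides the maximum principle for harmonic functions and the divergence theorem, the proof of~\eqref{eq:grad} uses Hopf's lemma~\cite[Lemma~3.4]{GT} in the following form: \emph{if $h\in C^1(\overline B)$ is positive and harmonic in an open ball $B$ and vanishes at $p\in\partial B$, then $\nabla h(p)\neq0$.}

\item The individual devices are classical. Barriers built on a supporting hyperplane are standard in boundary gradient estimates~\cite[Chapter~14]{GT}, as is the comparison of a solution with its translates~\cite[Chapter~1]{Gi}. Excluding a critical point by Hopf's lemma on the flat side of a cap is familiar from the method of moving planes; see~\cite{BMS}. That flat bodies circumscribed about a ball are almost extremal was discovered in~\cite{La}.
\end{enumerate}
\end{remark}

\section{Proof of Theorems~\ref{thm:HH} \&~\ref{thm:grad}}\label{sec:proof}

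We begin with the routine verification of~\eqref{eq:Green}, arranged so that $\nabla u$ is never evaluated on $\partial\Omega$. Assume that $0\in\Omega$ and let $0<t<1$, so that $t\overline\Omega\subset\Omega$. If $f$ is smooth near $\overline\Omega$, then, with $\nu$ the outer unit normal,
\begin{equation*}
  \int_{t\Omega}f\,dx\leq\int_{t\Omega}(u\Delta f-f\Delta u)\,dx
  =\int_{\partial(t\Omega)}\Bigl(u\frac{\partial f}{\partial\nu}-f\frac{\partial u}{\partial\nu}\Bigr)d\sigma\,.
\end{equation*}
Since $\max_{\partial(t\Omega)}u\to0$ as $t\to1$, this gives~\eqref{eq:Green}. For general $f$, apply the smooth case to radial mollifications of $f(t\,\cdot)$, which is subharmonic near $\overline\Omega$. Remove the mollification and then let $t\to1$. If $f$ is upper semicontinuous on $\overline\Omega$, and hence bounded, the first limit is monotone and the second is justified by Fatou's lemma, as $\limsup_{t\to1}f(ty)\leq f(y)$ for $y\in\partial\Omega$. If $f\in W^{1,1}(\Omega)$, both limits hold in $W^{1,1}(\Omega)$, so the traces converge in $L^1(\partial\Omega)$.

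Together, \eqref{eq:Green} and~\eqref{eq:grad} imply~\eqref{eq:HH}. As~\eqref{eq:grad} is strict, equality in~\eqref{eq:HH} requires both integrals to vanish, and then $f\equiv0$ in $\Omega$ by the sub-mean value property. It remains to prove~\eqref{eq:grad} and the two optimality statements.

\begin{proof}[Proof of Theorems~\ref{thm:HH} and~\ref{thm:grad}]
We treat these in turn.

\medskip
\noindent{\bf Step 1:} (The strict upper bound)
Place the origin at a maximum point of $u$ and write $u(0)=m^2/2$ with $m>0$. Let $y\in\partial\Omega$, and let $\nu$ be the outer unit normal of any supporting hyperplane at $y$, so that $\ell(x)=(y-x)\cdot\nu$ is positive in $\Omega$. The function
\begin{equation*}
  h=m\ell-\frac{\ell^2}{2}-u=\bigl(u(0)-u\bigr)-\frac{(m-\ell)^2}{2}
\end{equation*}
is harmonic in $\Omega$ and continuous on $\overline\Omega$. Consider it on the non-empty convex open set
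\begin{equation*}
  U=\{x\in\Omega:\ell(x)<m\}\,.
\end{equation*}
At a point of $\partial U$, either $u=0$ and $h=\ell(m-\ell/2)\geq0$, or $\ell=m$ and $h=u(0)-u\geq0$. Moreover, $h$ is positive somewhere on $\partial U$. Indeed, since $d\geq2$ and $\Omega$ is bounded, we can move from a point of $U$ orthogonally to $\nu$ until we reach $\partial\Omega$, and there $u=0$ and $0<\ell<m$. The strong maximum principle gives
\begin{equation}\label{eq:key}
  h>0\quad\mbox{in }U\,.
\end{equation}
We draw two conclusions from this.

First, $u\leq m\ell$ throughout $\Omega$: in $U$ by~\eqref{eq:key}, and elsewhere because $u\leq m^2/2$ and $\ell\geq m$. Since $\ell(x)\leq|x-y|$ and $y$ was arbitrary,
\begin{equation}\label{eq:bdry}
  |u(x)-u(y)|\leq m|x-y|\qquad\mbox{for all }x\in\overline\Omega,\ y\in\partial\Omega\,.
\end{equation}
For fixed $z\in\R^d$ the function $u(x+z)-u(x)$ is harmonic in $\Omega\cap(\Omega-z)$. On the boundary of this set one of $x$ and $x+z$ lies in $\partial\Omega$, so $|u(x+z)-u(x)|\leq m|z|$ there by~\eqref{eq:bdry}. By the maximum principle the same holds inside, and hence
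\begin{equation}\label{eq:first}
  \|\nabla u\|_{L^\infty(\Omega)}\leq m\,.
\end{equation}

Second, $h(0)=-(m-\ell(0))^2/2\leq0$, so~\eqref{eq:key} shows that $0\notin U$, that is, $\ell(0)\geq m$. If $\ell(0)=m$, then $h(0)=0$ and $\nabla h(0)=-\nabla u(0)=0$, while $U$ contains the ball of centre $\rho\nu$ and radius $\rho$ for small $\rho>0$. This contradicts Hopf's lemma. Thus $y\cdot\nu=\ell(0)>m$ for every choice of $y$ and $\nu$, and by the divergence theorem
\begin{equation}\label{eq:second}
  d\,|\Omega|=\int_{\partial\Omega}y\cdot\nu(y)\,d\sigma(y)>m\,|\partial\Omega|\,.
\end{equation}
Now~\eqref{eq:grad} follows from~\eqref{eq:first} and~\eqref{eq:second}.

\medskip
\noindent{\bf Step 2:} (Optimality of the constant)
Write $x=(x_1,x')\in\R\times\R^{d-1}$ and, for $0<\eps<1/\sqrt d$, set
\begin{equation*}
  f(x)=\bigl(1-|x'|^2+(d-1)x_1^2\bigr)_+\,,\qquad
  \Omega_\eps=\bigl\{x:|x_1|<\eps(1-\eps|x'|)\bigr\}\,.
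\end{equation*}
The function $f$ is the positive part of a harmonic polynomial, so it is continuous, non-negative and subharmonic. The convex domain $\Omega_\eps$ consists of two cones of height $\eps$ and slope $\eps^2$ over the common base $\{|x'|<1/\eps\}$. If $A_\eps$ is the $(d-1)$-dimensional measure of the base, then
\begin{equation*}
  |\Omega_\eps|=\frac{2\eps}{d}A_\eps\,,\qquad|\partial\Omega_\eps|=2\sqrt{1+\eps^4}\,A_\eps\,,
\end{equation*}
and $d\sigma=\sqrt{1+\eps^4}\,dx'$ on each half of the boundary. On $\overline{\Omega_\eps}$ the function $f$ is even in $x_1$ and vanishes for $|x'|\geq\sqrt d$. Put $I=\int_{\R^{d-1}}f(0,x')\,dx'>0$. As $\eps\to0$, bounded convergence gives
\begin{align*}
  \frac{A_\eps}{|\Omega_\eps|}\int_{\Omega_\eps}f\,dx
  &=d\int_{|x'|<\sqrt d}\int_0^{1-\eps|x'|}f(\eps s,x')\,ds\,dx'\longrightarrow d\cdot I\,,\\
  \frac{A_\eps}{|\partial\Omega_\eps|}\int_{\partial\Omega_\eps}f\,d\sigma
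  &=\int_{|x'|<\sqrt d}f(\eps-\eps^2|x'|,x')\,dx'\longrightarrow I\,.
\end{align*}
The quotient of the two means of $f$ therefore tends to $d$, so the constant in~\eqref{eq:HH} cannot be lowered. By~\eqref{eq:Green}, neither can the constant in~\eqref{eq:grad}.
\end{proof}

We close by comparing this argument with the earlier ones. Let $x_0$ be a maximum point of $u$ and $r(\Omega)$ the inradius. Choosing $y$ in Step~1 nearest to $x_0$, we see that we have proved
\begin{equation}\label{eq:chain}
  \|\nabla u\|_{L^\infty(\Omega)}\leq\sqrt{2\max u}<\dist(x_0,\partial\Omega)\leq r(\Omega)\,.
\end{equation}
In~\cite{La} the first inequality is quoted from~\cite{Sp}, and the bound $\sqrt{2\max u}<r(\Omega)$ is obtained by integrating the heat kernel inequality of~\cite{BK} in time.

The shortest earlier route to~\eqref{eq:chain} that we know, with non-strict inequalities, avoids the heat kernel. One integrates the estimate $|\nabla u|^2+2u\leq2\max u$ of~\cite{Pa,Sp} along a segment from $x_0$ to the boundary; see~\cite[Section~2.1]{HS} and~\cite{MP}. The work then lies in that estimate. Its usual proof derives an elliptic differential inequality for $|\nabla u|^2+2u$ away from the critical points of $u$, and expresses the normal derivative of this function through the mean curvature of a smooth boundary. A further argument is needed for general convex domains~\cite{PS}, where $\nabla u$ need not be continuous up to the boundary (see~\cite{BBN}). In Step~1 the comparison~\eqref{eq:key} takes the place of all this, applies directly to every bounded convex domain, and also supplies the strict inequality.

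Finally, optimality is proved in~\cite{La} by inscribing boxes in flat simplices and showing, through reflection and an interior gradient estimate, that the normal derivatives of their torsion functions converge to that of a slab. Step~2 tests~\eqref{eq:HH} directly, so no torsion function has to be estimated.

\end{document}
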